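\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\VAL}{\mathsf{VAL}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\ray}{\operatorname{ray}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\nsc}[1]{\lVert #1\rVert_{\mathrm{sc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qopt}{q_{\mathrm{opt}}}
\newcommand{\qval}{q_{\mathrm{val}}}
\newcommand{\dd}{\,\mathrm{d}}

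\title{Short Proofs of the Degree Thresholds for Polynomial\\
Eigenvector Approximation in GOE and Spiked GOE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang recently determined how well $q(A)b$, for a polynomial $q$ of degree $d$ and a
Gaussian vector $b$, can approximate the top eigenvector of a spiked GOE or GOE matrix
$A$. The threshold is $d=\log(n)/(2\log\lambda)$ in the first model. In the second it is
$d\asymp n^{1/3}$, and the optimal overlap at that scale is a functional of the Airy point
process. We give short proofs of both theorems in full. The only random matrix inputs are
the tridiagonal model and, for GOE, the edge limit that defines the Airy process.
Eigenvalue rigidity, the central limit theorem for the outlier and eigenvalue counting
estimates are not used. For GOE the key fact is that $\|q(X)b\|$ is comparable to the
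semicircle $L^2$ norm of $q$, simultaneously for all $q$ of degree $O(n^{1/3})$. It also
removes the $n^{\pm\varepsilon}$ margins from the subcritical and supercritical results.
\end{abstract}

\section{Introduction}

Let $A$ be a random symmetric $n\times n$ matrix and $b$ an independent Gaussian vector.
A linear iteration that starts from $b$ and multiplies by $A$ at most $d$ times returns
$q(A)b$ for a polynomial $q$ of degree at most $d$. Zhang \cite{Zhang} found how large $d$
must be for this vector to approximate the top eigenvector of $A$ in two Gaussian models.
We reprove the two principal theorems of that paper by a more elementary route.

\begin{itemize}
\item For spiked GOE, we prove all four parts of the theorem on the optimal overlap and
Rayleigh quotient (Theorem~\ref{thm:spike}). The proof uses one test vector and two
applications of the variation of constants formula.
\item For GOE with $d/n^{1/3}\to\delta$, we prove the formula for the limiting optimal
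overlap (Theorem~\ref{thm:goe}). A single norm comparison, Lemma~\ref{lem:norm}, controls
all eigenvalues away from the right edge.
\item The same comparison shows that the optimal overlap for GOE tends to $0$ whenever
$d/n^{1/3}\to0$, and to $1$ whenever $d/n^{1/3}\to\infty$.
\end{itemize}

The following paragraphs explain what is replaced and what is borrowed.

\paragraph{The original proofs.}
The arguments of \cite{Zhang} estimate linear eigenvalue statistics. For spiked GOE they
use optimal rigidity \cite{EYY} and the Gaussian fluctuation of the outlier \cite{CDF}.
For GOE at the critical degree they compute the limit law of $n^{-1}\tr q(X)^2$. This
requires the $O(1/n)$ rate in the semicircle law, the variance of the GUE counting
function and its transfer to GOE, the mean counting function of the Airy process, and a
separate treatment of the left edge. None of these appears below. We retain from
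\cite{Zhang} the expansion in Chebyshev polynomials, its two extremal problems, the passage
from coefficients to a weak limit in $L^2([0,1])$, and the use of a Chebyshev filter above
the critical degree.

\paragraph{Tridiagonal models.}
The tridiagonal form of GOE is due to Trotter \cite{Trotter}, and was developed by Dumitriu
and Edelman \cite{DE}. Bloemendal and Vir\'ag \cite{BV} applied it to spiked matrices by
starting the reduction at the spike. Reading off the norm and the outlier from this form,
as we do, is a known idea; see the notes \cite{HV}. It is also known that the edge is
governed by the first $O(n^{1/3})$ rows \cite{RRV}. Kwak \cite{Kwak} recently studied Krylov
spaces of this dimension for general Wigner matrices and obtained an operator limit.

\paragraph{Perturbed recurrences.}
Variation of constants for the Chebyshev recurrence is a standard tool in the analysis of
the Lanczos algorithm. The work closest to ours in method is that of Chen and Trogdon
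\cite{CT}, who build on Knizhnerman \cite{Kn} and control the orthogonal polynomials of a
spectral measure under a Kolmogorov distance hypothesis. Lambert and Paquette \cite{LP}
analyze the random recurrence \eqref{eq:pi} below in much finer detail. The
trace--determinant step in Lemma~\ref{lem:norm} is a finite-dimensional form of Carleman's
inequality for regularized determinants \cite[Chapter~9]{Simon}.

\paragraph{Low-degree polynomials.}
Logarithmic thresholds for spiked matrices also arise for wider classes of algorithms.
See \cite{SER} for lower bounds on adaptive matrix--vector queries, and \cite{FJSW} for
estimators that are general polynomials in the matrix entries.

\section{Setup and preliminaries}

We use the notation of \cite{Zhang}. A symmetric matrix $A$ has eigenvalues
$\lambda_1(A)\ge\dots\ge\lambda_n(A)$ and orthonormal eigenvectors $v_i(A)$. The space of
real polynomials of degree at most $d=d(n)$ is $\cP_d$. With
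$b\sim\mathcal N(0,I_n/n)$ independent of $A$ and $q\neq0$, put
\[
\ov(q)=\frac{\ip{v_1(A)}{q(A)b}^2}{\|q(A)b\|^2},\qquad
\ray(q)=\frac{\ip{q(A)b}{Aq(A)b}}{\|q(A)b\|^2}.
\]
Let $\cO(q)=\E\ov(q)$ and $\cV(q)=\E\ray(q)$. Their suprema over $\cP_d\setminus\{0\}$ are
$\OPT_{n,d}$ and $\VAL_{n,d}$. Rescaling $q$ changes none of these quantities. Limits are
taken as $n\to\infty$, and $C$ denotes a constant independent of $n$.

\subsection{GOE and spiked GOE}

The GOE matrix $X$ is symmetric, and its entries on and above the diagonal are independent
centered Gaussians, of variance $2/n$ on the diagonal and $1/n$ off it. The spiked matrix
is $Y=\lambda vv^\top+X$, where $\lambda>1$ is fixed and $v$ is a deterministic unit vector.
We set $\lambda_\star=\lambda+1/\lambda$. Two results are quoted from the literature.

\begin{proposition}[Tridiagonal model \cite{Trotter,DE}]\label{prop:tri}
Let $e_0$ be a unit vector independent of $X$. Almost surely, Gram--Schmidt applied to
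$e_0,Xe_0,X^2e_0,\dots$ gives an orthonormal basis $e_0,\dots,e_{n-1}$ with
\[
Xe_k=\beta_ke_{k-1}+a_ke_k+\beta_{k+1}e_{k+1}\qquad(e_{-1}=e_n=0).
\]
The coefficients $a_0,\dots,a_{n-1}$ and $\beta_1,\dots,\beta_{n-1}>0$ are independent,
with $a_k\sim\mathcal N(0,2/n)$ and $n\beta_k^2\sim\chi^2_{n-k}$.
\end{proposition}

\begin{proposition}[Edge limit \cite{RRV,TW}]\label{prop:edge}
Let $L_j=n^{2/3}(2-\lambda_j(X))$. For each fixed $M$, the vector $(L_1,\dots,L_M)$
converges in law to $(\Lambda_0,\dots,\Lambda_{M-1})$, where $(-\Lambda_j)_{j\ge0}$ is the
Airy point process. Almost surely $\Lambda_0<\Lambda_1<\cdots$ and $\Lambda_j\to\infty$.
The law of $-\Lambda_0$ is the Tracy--Widom law, which has no atoms.
\end{proposition}

Proposition~\ref{prop:tri} gives $\E\beta_k^2=1-k/n$ and
$\operatorname{Var}\beta_k^2\le2/n$. Since $|\beta_k-1|\le|\beta_k^2-1|$, the residuals
\begin{equation}\label{eq:res}
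\rho_k:=Xe_k-e_{k+1}-e_{k-1}\qquad\text{satisfy}\qquad\E\|\rho_k\|^2\le C(k+1)/n.
\end{equation}
Also $\|X\|\le\max_k|a_k|+2\max_k\beta_k$. Gaussian concentration and a union bound then
give $\PP(\|X\|>2+3t)\le3ne^{-nt^2/4}$ for $t>0$, so
\begin{equation}\label{eq:normX}
\PP(\|X\|\le2+n^{-1/3})\to1,\qquad\sup_n\E\|X\|^2<\infty.
\end{equation}

\subsection{Chebyshev polynomials}

Let $p_{-1}=0$, $p_0=1$ and $p_{k+1}=xp_k-p_{k-1}$. These monic polynomials are orthonormal
for the semicircle law $\msc$, which is $\frac2\pi\sin^2\theta\dd\theta$ in the variable
$x=2\cos\theta$, $\theta\in[0,\pi]$. We write $\nsc{\cdot}$ for the norm of $L^2(\msc)$.
For complex $\theta$,
\begin{equation}\label{eq:cheb}
p_k(2\cosh\theta)=\frac{\sinh((k+1)\theta)}{\sinh\theta}=\sum_{j=0}^ke^{(k-2j)\theta}.
\end{equation}
By parity, and because $2\cosh\theta\ge2+\theta^2$ for real $\theta$, this implies
\begin{equation}\label{eq:bd}
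|p_k(x)|\le(k+1)e^{k\sqrt s}\quad(|x|\le2+s,\ s\ge0),\qquad
|p_k(2\cos\theta)|\le1/|\sin\theta|.
\end{equation}
Induction on $k$ gives the variation of constants formula, for a matrix or scalar $B$:
\begin{equation}\label{eq:voc}
y_{-1}=0,\quad y_{k+1}=By_k-y_{k-1}+f_k
\quad\Longrightarrow\quad
y_k=p_k(B)y_0+\sum_{j<k}p_{k-1-j}(B)f_j.
\end{equation}

Define $K_d(x,y)=\sum_{k=0}^dp_k(x)p_k(y)$, $r_d=2\cos\frac\pi{d+2}$ and
$m(q)=\int xq^2\dd\msc$, and let
\[
\qopt(x)=\frac{K_d(\lambda_\star,x)}{\sqrt{K_d(\lambda_\star,\lambda_\star)}},\qquad
\qval(x)=\frac{K_d(r_d,x)}{\sqrt{K_d(r_d,r_d)}}.
\]
Both polynomials have unit norm. For every $q=\sum_{k=0}^dc_kp_k$ with $\nsc q=1$,
\begin{equation}\label{eq:extr}
q(x)^2\le K_d(x,x),\qquad m(q)\le r_d=m(\qval).
\end{equation}
The first bound is Cauchy--Schwarz. For the second, $m(q)=2\sum_{k<d}c_kc_{k+1}$ is the
quadratic form of the adjacency matrix of a path. Since $p_{d+1}(r_d)=0$, the positive
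vector $(p_k(r_d))_{k\le d}$ is an eigenvector of that matrix with eigenvalue $r_d$. By
Perron--Frobenius, $r_d$ is the largest eigenvalue.

\section{Main results}

\subsection{Results for spiked GOE}

For $t\ge0$ let $\Phi(t)=\E[tZ/(1+tZ)]$, where $Z\sim\chi_1^2$.

\begin{theorem}[Spiked GOE; Zhang \cite{Zhang}]\label{thm:spike}
Let $A=Y$ and $d=O(\log n)$, and write $K=K_d(\lambda_\star,\lambda_\star)$.
\begin{enumerate}
\item Both $\OPT_{n,d}$ and $\cO(\qopt)$ equal $\Phi(K/n)+o(1)$.
\item If $K/n\to0$, both $\VAL_{n,d}$ and $\cV(\qval)$ equal $r_d+o(1)$.
\item If $K/n\to\infty$, both $\VAL_{n,d}$ and $\cV(\qopt)$ equal $\lambda_\star+o(1)$.
\item Suppose $d/\log n\to\delta\in(0,\infty)$, and let $\delta_c=1/(2\log\lambda)$. Then
$(\OPT_{n,d},\VAL_{n,d})$ tends to $(0,2)$ if $\delta<\delta_c$ and to $(1,\lambda_\star)$
if $\delta>\delta_c$.
\end{enumerate}
\end{theorem}

\paragraph{Proof overview.}
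The Lanczos vectors $e_k$ of $X$ started from $b$ are orthonormal, and they nearly satisfy
the Chebyshev recurrence. Hence $p_k(X)b\approx e_k$. Once its outlier is removed, $Y$
differs from $X$ by a matrix of rank at most two that is independent of $b$, which barely
affects the recurrence. So for $q=\sum c_kp_k$,
\[
q(Y)b\approx q(\lambda_1(Y))\ip{v_1(Y)}{b}\,v_1(Y)+\sum_kc_ke_k.
\]
The theorem then follows from \eqref{eq:extr}. The details are in Section~\ref{sec:spike}.

\subsection{Results for GOE}

For $\delta>0$ and $u\in L^2([0,1])$, define the entire functions of $s$
\[
\Psi_s(t)=\frac{\sinh(\delta\sqrt s\,t)}{\delta\sqrt s},\qquad
\Gamma_{\delta,u}(s)=\delta^{3/2}\int_0^1u(t)\Psi_s(t)\dd t.
\]
Thus $\Psi_0(t)=t$, and $\Psi_s(t)=\sin(\delta\sqrt{-s}\,t)/(\delta\sqrt{-s})$ for $s<0$.
Let $Z_1,Z_2,\dots$ be i.i.d.\ $\chi_1^2$ variables independent of the Airy point process.

\begin{theorem}[GOE]\label{thm:goe}
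Let $A=X$.
\begin{enumerate}
\item If $d/n^{1/3}\to0$, then $\OPT_{n,d}\to0$.
\item If $d/n^{1/3}\to\infty$, then $\OPT_{n,d}\to1$.
\item If $d/n^{1/3}\to\delta\in(0,\infty)$, then
\[
\OPT_{n,d}\to\sup_{u\in L^2([0,1])\setminus\{0\}}F(u),\qquad
F(u):=\E\left[\frac{\Gamma_{\delta,u}(-\Lambda_0)^2Z_1}
{\sum_{j\ge1}\Gamma_{\delta,u}(-\Lambda_{j-1})^2Z_j}\right].
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the original statements]
Part 3 is the theorem ``GOE, critical'' of \cite{Zhang}. Parts 1 and 2 are proved there
for $d\asymp n^{1/3-\varepsilon}$ and $d\asymp n^{1/3+\varepsilon}$, respectively.
\end{remark}

\paragraph{Proof overview.}
Any fixed number of edge eigenvalues can be handled by Proposition~\ref{prop:edge}. For the
remaining ones we use only that $\|q(X)b\|$ and $\nsc q$ are comparable. In the upper bound
on $\OPT_{n,d}$, these eigenvalues can be dropped from the denominator, unless the
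contribution of the edge vanishes. In that case the comparison keeps the denominator away
from zero. In the lower bound, we apply the comparison to $n^{2/3}(2-x)q(x)$. This
polynomial has bounded norm when the coefficients of $q$ vary smoothly, which forces
$q(X)b$ to concentrate on the first few eigenvectors. The details are in
Section~\ref{sec:goe}.

\section{Discussion and future directions}

\paragraph{Adaptive polynomials.}
Lemmas~\ref{lem:bulk} and \ref{lem:norm} hold for all polynomials simultaneously. The upper
bounds in part 1 of each theorem therefore remain valid when $q$ may depend on $A$ and $b$,
as it does in the Lanczos algorithm. This is not claimed for Theorem~\ref{thm:goe}(3).

\paragraph{Universality.}
Our proofs rely on the exact law of the Lanczos coefficients, so they are specific to
Gaussian noise. The GOE argument needs that law only for Lemma~\ref{lem:norm}. Proving the
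lemma for Wigner matrices, perhaps with the methods of \cite{Kwak}, is a natural step toward
the universality conjectured in \cite{Zhang}. We have not revisited the further results of
\cite{Zhang} on Bayes-AMP or on eigenvalue approximation for GOE at fixed degree.

\section{Proofs for spiked GOE}\label{sec:spike}

In this section $d=O(\log n)$, $\lambda_1=\lambda_1(Y)$, $v_1=v_1(Y)$ and
$\Pi=I-v_1v_1^\top$. Interlacing gives
\begin{equation}\label{eq:inter}
|\lambda_i(Y)|\le\|X\|\qquad(i\ge2).
\end{equation}

\begin{lemma}\label{lem:out}
$\lambda_1=\lambda_\star+O_{\PP}(n^{-1/2})$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:tri} with $e_0=v$, and let $z=\sum_{k<n}\lambda^{-k}e_k$. Then
\[
(Y-\lambda_\star)z=\sum_{k<n}\lambda^{-k}\rho_k-\lambda^{-n}e_{n-1},
\]
whose expected norm is $O(n^{-1/2})$ by \eqref{eq:res}. As $\|z\|\ge1$, some eigenvalue of
$Y$ is within $O_{\PP}(n^{-1/2})$ of $\lambda_\star>2$. By \eqref{eq:inter} and
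\eqref{eq:normX}, it is $\lambda_1$ with probability tending to one.
\end{proof}

\begin{lemma}\label{lem:bulk}
Uniformly over $f,g\in\cP_{d+1}$ with $\nsc f,\nsc g\le2$,
\[
\ip{\Pi f(Y)b}{\Pi g(Y)b}=\int fg\dd\msc+o_{\PP}(1).
\]
\end{lemma}

\begin{proof}
Now apply Proposition~\ref{prop:tri} with $e_0=b/\|b\|$. Let $B=Y-\lambda_1v_1v_1^\top$.
Then $X-B$ has rank at most two, and $\|B\|\le\|X\|$ by \eqref{eq:inter}. For $k\le d+1$,
\begin{align*}
p_k(X)e_0-e_k&=\sum_{j<k}p_{k-1-j}(X)\,\rho_j,\\
p_k(X)e_0-p_k(B)e_0&=\sum_{j<k}p_{k-1-j}(B)\,(X-B)p_j(X)e_0,\\
p_k(B)e_0-\Pi p_k(Y)e_0&=p_k(0)\,v_1v_1^\top e_0.
\end{align*}
The first two lines are \eqref{eq:voc} for $y_k=e_k$ and for $y_k=p_k(X)e_0$. The third
holds because $Bv_1=0$ and $B=Y$ on $v_1^\perp$.

On the event $\mathcal E=\{\|X\|\le2+n^{-1/3}\}$, all of $\|p_k(X)\|$ and $\|p_k(B)\|$ are
at most $C\log n$, by \eqref{eq:bd}. If a matrix $N$ has rank at most two and depends only
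on $X$, then $\E[\|Ne_0\|^2\mid X]=\|N\|_F^2/n\le2\|N\|^2/n$. Use \eqref{eq:res} in the
first line and this bound in the other two. We obtain
\[
\E\bigl[\|\Pi p_k(Y)e_0-e_k\|\,\mathbf 1_{\mathcal E}\bigr]\le C(\log n)^3/\sqrt n.
\]
Sum over $k\le d+1$, and recall that $\PP(\mathcal E)\to1$ and $\|b\|\to1$ in probability.
It follows that $\|\Pi f(Y)b-\sum c_ke_k\|=o_{\PP}(1)$, uniformly over $f=\sum c_kp_k$ with
$\nsc f\le2$. Since the $e_k$ are orthonormal, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spike}]
Normalize $\nsc q=1$, so that $\nsc{xq}\le2$. All error terms below are uniform in
$q\in\cP_d$. Put $Z=n\ip{v_1}{b}^2\sim\chi_1^2$ and $t(q)=Zq(\lambda_1)^2/n$. Splitting
$q(Y)b$ along $v_1$ and $v_1^\perp$ gives
\[
\ov(q)=\frac{t(q)}{t(q)+\|\Pi q(Y)b\|^2},\qquad
\ray(q)=\lambda_1\ov(q)+\frac{\ip{\Pi q(Y)b}{\Pi Yq(Y)b}}{\|\Pi q(Y)b\|^2}\,(1-\ov(q)).
\]
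By Lemmas~\ref{lem:out} and \ref{lem:bulk}, replacing $\lambda_1$ by $\lambda_\star$ in the
second formula, $\|\Pi q(Y)b\|^2$ by $1$, and the inner product by $m(q)$ costs
$o_{\PP}(1)$. The errors are bounded by $C+\|X\|$, which is uniformly integrable by
\eqref{eq:normX}. Hence
\begin{equation}\label{eq:master}
\cO(q)=\E\frac{t(q)}{1+t(q)}+o(1),\qquad
\cV(q)=\lambda_\star\cO(q)+m(q)(1-\cO(q))+o(1).
\end{equation}

\emph{Part 1.} We have $\lambda_\star=2\cosh(\log\lambda)$. By Lemma~\ref{lem:out}, with
probability tending to one, $\lambda_1=2\cosh\theta$ for a real $\theta$ with
$\kappa:=e^{d|\theta-\log\lambda|}=1+o_{\PP}(1)$. Comparing the sums in \eqref{eq:cheb} term
by term gives $\kappa^{-1}\le p_k(\lambda_1)/p_k(\lambda_\star)\le\kappa$ for $k\le d$.
With \eqref{eq:extr}, this yields
\[
t(q)\le\kappa^2ZK/n\quad\text{for all }q,\qquad t(\qopt)\ge\kappa^{-2}ZK/n.
\]
The ratio $t/(1+t)$ is increasing and bounded, and it changes by at most $\kappa^2-1$ when
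$t$ is multiplied by $\kappa^{\pm2}$. So \eqref{eq:master} gives
$\cO(q)\le\Phi(K/n)+o(1)$ and $\cO(\qopt)\ge\Phi(K/n)-o(1)$.

\emph{Part 2.} If $K/n\to0$, then $\cO(q)\to0$ uniformly, so $\cV(q)=m(q)+o(1)$. Now apply
\eqref{eq:extr}.

\emph{Part 3.} Since $|m(q)|\le2<\lambda_\star$, we always have
$\cV(q)\le\lambda_\star+o(1)$. If $K/n\to\infty$, then $\cO(\qopt)\to1$, and so
$\cV(\qopt)\to\lambda_\star$.

\emph{Part 4.} By \eqref{eq:cheb}, $\lambda^{2d}\le K\le(d+1)^3\lambda^{2d}$. Thus
$K/n=n^{\delta/\delta_c-1+o(1)}$. As $r_d\to2$, parts 1--3 give the claim.
\end{proof}

\section{Proofs for GOE}\label{sec:goe}

In this section $\lambda_j=\lambda_j(X)$ and $v_j=v_j(X)$. The variables
$Z_j=n\ip{v_j}{b}^2$ are i.i.d.\ $\chi_1^2$ and independent of $X$. Put
\[
W_j(q)=\ip{v_j}{q(X)b}^2=n^{-1}q(\lambda_j)^2Z_j,\qquad
w_j(u)=\Gamma_{\delta,u}(-\Lambda_{j-1})^2Z_j.
\]
Then $\|q(X)b\|^2=\sum_jW_j(q)$ and $\ov(q)=W_1(q)/\sum_jW_j(q)$.

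\begin{lemma}[Norm comparison]\label{lem:norm}
If $d=O(n^{1/3})$, there is a tight sequence of random variables $R_n\ge1$ such that
\[
R_n^{-1}\nsc q^2\le\|q(X)b\|^2\le R_n\nsc q^2\qquad\text{for all }q\in\cP_d.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:tri} with $e_0=b/\|b\|$, and set $\beta_0=1$. Define monic
polynomials by
\begin{equation}\label{eq:pi}
\pi_{-1}=0,\qquad\pi_0=1,\qquad\pi_{k+1}=(x-a_k)\pi_k-\beta_k^2\pi_{k-1}.
\end{equation}
By induction, $\pi_k(X)e_0=\beta_1\cdots\beta_k\,e_k$. Since
$\sum_{k\le d}\E|\beta_k^2-1|=O(d/\sqrt n)\to0$, these products tend to $1$ in probability,
uniformly in $k\le d$. So for $q=\sum_{k\le d}\alpha_k\pi_k$, uniformly in $\alpha$,
\[
\|q(X)b\|^2=(1+o_{\PP}(1))\|\alpha\|^2,\qquad\nsc q^2=\alpha^\top G\alpha,
\]
where $G$ is the Gram matrix of $\pi_0,\dots,\pi_d$ in $L^2(\msc)$. We must bound the
eigenvalues $\sigma_0,\dots,\sigma_d$ of $G$ from both sides.

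\emph{Trace and determinant.} Both $\pi_k$ and $p_k$ are monic of degree $k$. Therefore
$\det G=1$ and $\nsc{\pi_k}^2=1+\nsc{\pi_k-p_k}^2$, which gives
\[
\sum_{i=0}^d(\sigma_i-1-\log\sigma_i)=\tr G-(d+1)=\sum_{k=0}^d\nsc{\pi_k-p_k}^2=:H.
\]
Each term on the left is nonnegative, hence at most $H$. This forces
$e^{-H-1}\le\sigma_i\le2H+2$. It remains to show that $\E H\le C$.

\emph{A second moment.} Fix $x=2\cos\theta$ with $0<\theta<\pi$, and evaluate all
polynomials at $x$. By \eqref{eq:bd}, $|p_k|\le\omega:=\min\{d+1,1/\sin\theta\}$ for
$k\le d$. Formula \eqref{eq:voc} applied to \eqref{eq:pi} reads
\[
\pi_k-p_k=\sum_{j<k}p_{k-1-j}\Bigl(g_j+\frac jn\,\pi_{j-1}\Bigr),\qquad
g_j:=-a_j\pi_j-(\beta_j^2-\E\beta_j^2)\pi_{j-1}.
\]
The values $\pi_j$ and $\pi_{j-1}$ depend only on $(a_i,\beta_i)_{i<j}$. So the $g_j$ are
martingale differences, with $\E g_j^2\le\frac2n(\E\pi_j^2+\E\pi_{j-1}^2)$. Use
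orthogonality for the terms $g_j$ and Cauchy--Schwarz for the others. For $k\le d$,
\begin{equation}\label{eq:second}
\E(\pi_k-p_k)^2\le\frac{2\omega^2}n\Bigl(4+\frac{d^3}n\Bigr)\sum_{j<k}\E\pi_j^2
\le\frac{C\omega^2}n\sum_{j<k}\E\pi_j^2.
\end{equation}
Hence $\E\pi_k^2\le2\omega^2+\frac{2C\omega^2}{n}\sum_{j<k}\E\pi_j^2$. Since
$\omega^2d/n=O(1)$, the discrete Gronwall inequality gives $\E\pi_k^2\le C\omega^2$.
Substituting this into \eqref{eq:second} gives $\E(\pi_k-p_k)^2\le Cd\,\omega^4/n$. Finally,
$\omega\sin\theta\le1$ and $\int_0^\pi\omega^2\dd\theta\le C(d+1)$, so
\[
\E H\le\frac{C(d+1)^2}n\int_0^\pi\omega^4\sin^2\theta\dd\theta\le\frac{C(d+1)^3}n\le C.
\qedhere
\]
\end{proof}

Let $D=d+1$. To $q=\sum_{k\le d}c_kp_k$ we associate the step function $u_q$ that equals
$\sqrt D\,c_k$ on $[k/D,(k+1)/D)$. It satisfies $\|u_q\|_{L^2}=\nsc q$.

\begin{lemma}[Edge terms]\label{lem:edge}
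Suppose $d/n^{1/3}\to\delta\in(0,\infty)$, $q_n\in\cP_d$, and $u_{q_n}\to u$ weakly in
$L^2([0,1])$. Then $(W_j(q_n))_{j\le M}$ converges in law to $(w_j(u))_{j\le M}$ for every
$M$. If $u\ne0$, then $w_1(u)>0$ almost surely.
\end{lemma}

\begin{proof}
Write $2+sn^{-2/3}=2\cosh\theta$, with $\theta$ real or imaginary and
$D\theta\to\delta\sqrt s$. By \eqref{eq:cheb},
$D^{-1}p_{\lfloor tD\rfloor}(2+sn^{-2/3})$ is a Riemann sum converging to
$\frac12\int_{-t}^te^{r\delta\sqrt s}\dd r=\Psi_s(t)$, uniformly for $t\in[0,1)$ and bounded
$s$. Consequently
\[
n^{-1/2}q_n(2+sn^{-2/3})
=\Bigl(\frac{D^3}n\Bigr)^{1/2}\int_0^1u_{q_n}(t)\,
\frac{p_{\lfloor tD\rfloor}(2+sn^{-2/3})}D\dd t\;\longrightarrow\;\Gamma_{\delta,u}(s).
\]
The convergence is uniform for $|s|\le S$, because a weakly convergent sequence is bounded
and converges uniformly against the compact family $\{\Psi_s:|s|\le S\}$. Set $s=-L_j$ and
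apply Proposition~\ref{prop:edge} to get the first claim.

If $u\ne0$, its sine transform is nonzero, so the entire function $\Gamma_{\delta,u}$ has
at most countably many zeros. The second claim follows since $\Lambda_0$ has no atoms.
\end{proof}

\subsection{Subcritical case}

\begin{proof}[Proof of Theorem~\ref{thm:goe}(1)]
For all $q\in\cP_d$ with $\nsc q=1$, Lemma~\ref{lem:norm}, \eqref{eq:extr} and
\eqref{eq:bd} give
\[
\ov(q)\le R_nZ_1\frac{K_d(\lambda_1,\lambda_1)}n
\le R_nZ_1\frac{(d+1)^3}n\exp\bigl(2dn^{-1/3}\sqrt{|L_1|}\bigr).
\]
The right side does not depend on $q$ and tends to $0$ in probability. Since $\ov(q)\le1$,
we conclude that $\OPT_{n,d}\to0$.
\end{proof}

\subsection{Supercritical case}

\begin{proof}[Proof of Theorem~\ref{thm:goe}(2)]
Let $d_0=\lfloor n^{1/3}\rfloor$ and $q=(d_0+1)^{-1/2}\sum_{k\le d_0}p_k$. By
Lemmas~\ref{lem:norm} and \ref{lem:edge} in degree $d_0$, with $u\equiv1$, the ratio
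$\|q(X)b\|^2/W_1(q)$ is tight.

Fix $L>1$, and put $\ell=d-d_0$ and $\phi(x)=T_\ell((x+Ln^{-2/3})/2)$. Here $T_\ell$ is the
Chebyshev polynomial with $T_\ell(\cosh\theta)=\cosh(\ell\theta)$. Consider the event
\[
\mathcal G_L=\{\|X\|\le2+Ln^{-2/3},\quad L_1+1/L\le L_2\le L\}.
\]
On it, $\lambda_i+Ln^{-2/3}=2\cosh\theta_i$ for $i=1,2$, where
$0\le\theta_2<\theta_1\le\sqrt{2L}\,n^{-1/3}$. The mean value theorem gives
$\theta_1-\theta_2\ge c_Ln^{-1/3}$ for some $c_L>0$. The polynomial $T_\ell$ is bounded by
$1$ on $[-1,1]$ and increases on $[1,\infty)$. So on $\mathcal G_L$,
\[
\max_{j\ge2}\frac{|\phi(\lambda_j)|}{\phi(\lambda_1)}
\le\frac{\cosh(\ell\theta_2)}{\cosh(\ell\theta_1)}
\le2e^{-c_L\ell n^{-1/3}}=:\varepsilon_n\to0,
\qquad
\frac1{\ov(\phi q)}\le1+\varepsilon_n^2\,\frac{\|q(X)b\|^2}{W_1(q)}.
\]
Since $\phi q\in\cP_d$, we get $\liminf_n\OPT_{n,d}\ge\liminf_n\PP(\mathcal G_L)$. The right
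side tends to $1$ as $L\to\infty$, by Proposition~\ref{prop:edge} applied to $X$ and $-X$.
\end{proof}

\subsection{Critical case}

\begin{proof}[Proof of Theorem~\ref{thm:goe}(3)]
Let $R_n$ be given by Lemma~\ref{lem:norm} in degree $d+1$.

\emph{Upper bound.} Choose $q_n\in\cP_d$ with $\nsc{q_n}=1$ and
$\cO(q_n)\ge\OPT_{n,d}-1/n$. Pass to a subsequence along which $\cO(q_n)$ tends to
$\limsup_n\OPT_{n,d}$ and $u_{q_n}$ has a weak limit $u$. If $u=0$, then
$\ov(q_n)\le R_nW_1(q_n)\to0$ in probability by Lemma~\ref{lem:edge}, so $\cO(q_n)\to0$.
If $u\ne0$, the same lemma gives, for each $M$,
\[
\cO(q_n)\le\E\frac{W_1(q_n)}{\sum_{j\le M}W_j(q_n)}
\longrightarrow\E\frac{w_1(u)}{\sum_{j\le M}w_j(u)}.
\]
As $M\to\infty$, the right side decreases to $F(u)$. In both cases
$\limsup_n\OPT_{n,d}\le\sup F$.

\emph{Lower bound.} For $h\in L^2([0,1])$, extended by zero to the line, define
\[
Q_h=\sum_{k=0}^dc_kp_k,\qquad c_k=\sqrt D\int_{k/D}^{(k+1)/D}h(t)\dd t\quad(k\in\mathbb Z).
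\]
The map $h\mapsto Q_h$ is linear, and $u_{Q_h}$ is the average of $h$ over each cell. Hence
$\nsc{Q_h}\le\|h\|_{L^2}$ and $u_{Q_h}\to h$ in $L^2$. If $h\in C_c^2((0,1))$, then
\[
(2-x)Q_h=\sum_{k=0}^{d+1}(2c_k-c_{k-1}-c_{k+1})p_k,\qquad
|2c_k-c_{k-1}-c_{k+1}|\le D^{-5/2}\|h''\|_\infty,
\]
and therefore $\nsc{n^{2/3}(2-x)Q_h}\le C_h$ for a constant $C_h$.

Fix $u\ne0$, and consider the seminorm $\tau_M(q)=(\sum_{j>M}W_j(q))^{1/2}$. Multiplying $q$
by $n^{2/3}(2-x)$ multiplies $W_j(q)$ by $L_j^2$. So on the event $\{L_M>0\}$, for every
$h\in C_c^2((0,1))$, Lemma~\ref{lem:norm} gives
\[
\tau_M(Q_u)\le\frac{\|n^{2/3}(2-X)Q_h(X)b\|}{L_M}+\|Q_{u-h}(X)b\|
\le\sqrt{R_n}\Bigl(\frac{C_h}{L_M}+\|u-h\|_{L^2}\Bigr).
\]
Here $R_n$ is tight, $\|u-h\|_{L^2}$ can be made arbitrarily small, and $L_M$ converges in
law to $\Lambda_{M-1}$, which tends to infinity with $M$. Choosing first $h$ and then $M$,
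we obtain
\begin{equation}\label{eq:tail}
\lim_{M\to\infty}\limsup_{n\to\infty}\PP(\tau_M(Q_u)>\eta)=0\qquad\text{for every }\eta>0.
\end{equation}
For large $n$ we have $Q_u\ne0$, and
\[
\OPT_{n,d}\ge\cO(Q_u)\ge
\E\frac{W_1(Q_u)}{\sum_{j\le M}W_j(Q_u)+\eta^2}-\PP(\tau_M(Q_u)>\eta).
\]
Let $n\to\infty$ using Lemma~\ref{lem:edge}, then $M\to\infty$ using \eqref{eq:tail}, and
then $\eta\downarrow0$. This gives $\liminf_n\OPT_{n,d}\ge F(u)$ for every $u\ne0$, which
matches the upper bound.
\end{proof}

\begin{remark}[Convergence of the series]
The proof does not require the series in $F(u)$ to converge, but it does so almost surely.
Indeed, $\sum_{j\le M}W_j(Q_u)\le R_n\|u\|_{L^2}^2$, so the partial sums
$\sum_{j\le M}w_j(u)$ are tight uniformly in $M$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BV} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random matrices I.
\emph{Probab. Theory Related Fields} 156 (2013). arXiv:1011.1877.

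\bibitem{CDF} M.~Capitaine, C.~Donati-Martin and D.~F\'eral. The largest eigenvalues of
finite rank deformation of large Wigner matrices: convergence and nonuniversality of the
fluctuations. \emph{Ann. Probab.} 37 (2009).

\bibitem{CT} T.~Chen and T.~Trogdon. Stability of the Lanczos algorithm on matrices with
regular spectral distributions. arXiv:2302.14842.

\bibitem{DE} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles.
\emph{J. Math. Phys.} 43 (2002).

\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau and J.~Yin. Rigidity of eigenvalues of generalized
Wigner matrices. \emph{Adv. Math.} 229 (2012).

\bibitem{FJSW} D.~Fu, C.~Jones, Y.~Sohn and A.~S.~Wein. Degree-$o(n)$ optimality of
Approximate Message Passing. arXiv:2611.35830.

\bibitem{HV} D.~Holcomb and B.~Vir\'ag. A short introduction to operator limits of random
matrices. In \emph{Random Matrices}, IAS/Park City Math. Ser. 26, AMS, 2019.

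\bibitem{Kn} L.~A.~Knizhnerman. The simple Lanczos procedure: estimates of the error of the
Gauss quadrature formula and their applications. \emph{Comput. Math. Math. Phys.} 36 (1996).

\bibitem{Kwak} H.-G.~Kwak. Operator limits of random matrices: Edge universality and sharp
approximations. arXiv:2610.35808.

\bibitem{LP} G.~Lambert and E.~Paquette. Strong approximation of Gaussian $\beta$-ensemble
characteristic polynomials: the edge regime and the stochastic Airy function.
arXiv:2009.05003.

\bibitem{RRV} J.~A.~Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy
spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{SER} M.~Simchowitz, A.~El~Alaoui and B.~Recht. Tight query complexity lower bounds
for PCA via finite sample deformed Wigner law. STOC 2018. arXiv:1804.01221.

\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd ed. AMS, 2005.

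\bibitem{TW} C.~A.~Tracy and H.~Widom. On orthogonal and symplectic matrix ensembles.
\emph{Comm. Math. Phys.} 177 (1996).

\bibitem{Trotter} H.~F.~Trotter. Eigenvalue distributions of large Hermitian matrices;
Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}.
\emph{Adv. Math.} 54 (1984).

\bibitem{Zhang} Y.~Zhang. Eigenvalue and eigenvector approximation for random matrices using
low-degree polynomials. arXiv:2609.28781.

\end{thebibliography}
\end{document}
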